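# Rank-free bounds for the reverse decomposition of unipotents in orthogonal and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let σ lie in an odd orthogonal or unitary group of hyperbolic rank n ≥ 3 over a commutative ring. Preusser expressed the root elements attached to the entries of σ as products of elementary conjugates of σ^{±1}. For extra short roots his bounds grow with n; we replace them by absolute constants. We also lower his basic unitary bound from 160 to 24 (32 if n = 3). For the ideal generated by the entries, we show that the optimal bound has order n. Finally, we prove that his bound 8 for general linear groups is optimal.

## 1. Setting and results

### The groups

Let R be a commutative ring with involution, let $\lambda\bar\lambda=1$, and put $\pi(x)=x-\lambda\bar x$. Let $V_0$ be any R-module with a λ-Hermitian form $b_0$, antilinear in the first variable. Fix n ≥ 3 and set
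$$V=V_0\oplus\bigoplus_{i=\pm1,\dots,\pm n}e_iR .$$
The components of $v\in V$ are $v_0\in V_0$ and $v_i\in R$. Put
$$f(v,w)=\sum_{i>0}\bar v_iw_{-i},\qquad b(v,w)=f(v,w)+\lambda\overline{f(w,v)}+b_0(v_0,w_0).$$
The set V×R carries a group law and a scalar action:
$$(v,a)\dotplus(w,a')=(v+w,\ a+a'-b(v,w)),\qquad (v,a)\circ r=(vr,\ \bar rar).$$
Let $\Delta\subseteq V_0\times R$ be an odd form parameter. This is a ∘-stable subgroup containing $(0,\pi(R))$ on which $b(v,v)+a+\lambda\bar a=0$. Define
$$Q(v,a)=(v_0,\ f(v,v)+a),\qquad q(v)=Q(v,0).$$
Then Q commutes with ∘, and
$$Q\big((v,a)\dotplus(w,a')\big)=Q(v,a)\dotplus Q(w,a')\dotplus\big(0,\pi(f(w,v))\big).\tag{1}$$
Hence $L=Q^{-1}(\Delta)$ is a ∘-stable subgroup. Call v *isotropic* if $(v,0)\in L$, and *admissible* if $(v,a)\in L$ for some a. The admissible vectors form a submodule containing all $e_i$.

The unitary group U consists of the b-isometries σ with $q(\sigma v)\equiv q(v)\bmod\Delta$ for all v. It preserves L. Write $\sigma_{ij}=(\sigma e_j)_i$.

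For u isotropic and $(v,a)\in L$ with $v\perp u$, the Eichler–Siegel–Dickson transvection
$$T(u;v,a):\ w\mapsto w+v\,b(u,w)+u\,\bar\lambda\big(a\,b(u,w)-b(v,w)\big)$$
lies in U [7, §4]. We abbreviate $T(u,v)=T(u;v,0)$. Let $e_i^\vee$ be the unit multiple of $e_{-i}$ with $b(e_i^\vee,w)=w_i$. The elementary group E is generated by
$$T_{ij}(x)=T(e_j^\vee,e_ix)\quad(i\ne\pm j,\ x\in R),\qquad T_k(\delta)=T(e_{-k}^\vee;\delta)\quad(\delta\in\Delta).$$

For $V_0=e_0R$ and $b_0(e_0,e_0)=\mu$, these are the groups $U_{2n+1}(R,\Delta)$ and $EU_{2n+1}(R,\Delta)$ of [2]. Our $T_k(e_0x,y)$ is written $T_k(x,\lambda^{-(\epsilon(k)+1)/2}y)$ there.

The *orthogonal case* is the case of trivial involution and λ = 1, so that π = 0. It includes $O_{2n+1}(R)$, where μ = 2 and $\Delta=\{(e_0x,-x^2)\}$.

Fix σ ∈ U. Let ‖γ‖ be the least number of E-conjugates of $\sigma^{\pm1}$ whose product is γ, or ∞ if there is no such product.

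### Previous results

Building on the decomposition of unipotents [8], Preusser [1] proved that $t_{kl}(\sigma_{ij})$ is a product of 8 elementary conjugates of $\sigma^{\pm1}$ for $\sigma\in GL_N(R)$, N ≥ 3. He treated even-dimensional orthogonal and unitary groups in [1] and odd-dimensional ones in [2]. To my knowledge the bounds of [2], tabulated below, are the best known for these groups over arbitrary commutative rings.

Later work treats types $E_6$ and $E_7$ [10], the sandwich classification for arbitrary $V_0$ [3], and $GL_N$ over noncommutative rings [4]. Sharper results are known over fields [5, 6]; for $GL_N$ over a field the sharp bound is 4. For $Sp_{2n}$ over a principal ideal domain, Trost [9] obtains the bound 320n for short root elements on a certain ideal, where σ is central modulo each maximal ideal containing that ideal.

### New results

Put κ = 8 in the orthogonal case. Otherwise put κ = 24 if n ≥ 4 and κ = 32 if n = 3. Put m = 36 if n ≥ 4 and m = 12 + 18κ if n = 3.

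**Theorem A.** Let $i\neq\pm j$, $k\ne\pm l$, $r\in R$, and let $v\in V_0$ be admissible. Then:

- (i) $\|T_{kl}(\sigma_{ij}r)\|\le\kappa$.
- (ii) $\|T_{kl}(\sigma_{i,-i}r)\|\le2\kappa$.
- (iii) $\|T_{kl}((\sigma v)_i)\|\le3\kappa$.
- (iv) $\|T_{kl}(b(v,\sigma e_j))\|\le3\kappa$.
- (v) $\|T_{kl}((\sigma_{ii}-\sigma_{jj})r)\|\le3\kappa$.
- (vi) $\|T_{kl}((\sigma_{ii}-\sigma_{-i,-i})r)\|\le6\kappa$.
- (vii) $\|T_k(q(\sigma e_j)\circ r)\|\le m+12\kappa$. In the orthogonal case the bound is m + 9κ.
- (viii) $\|T_k(\delta)\|\le3m+36\kappa$ for some δ ∈ Δ with first component $(\sigma v)_0-v\sigma_{jj}$.

For $V_0=e_0R$ and r = 1 these are the eight items in the two main theorems of [2]. The bounds compare as follows.

| Case | Preusser [2] | New, n ≥ 4 | New, n = 3 |
|---|---|---|---|
| unitary (i) | 160 | **24** | **32** |
| unitary (ii) | 320 | **48** | **64** |
| unitary (iii)–(v) | 480 | **72** | **96** |
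| unitary (vi) | 960 | **144** | **192** |
| unitary (vii) | 1600n + 5764 | **324** | **972** |
| unitary (viii) | 4800n + 16812 | **972** | **2916** |
| orthogonal (vii) | 64n + 148 | **108** | **228** |
| orthogonal (viii) | 192n + 564 | **396** | **756** |

The orthogonal bounds (i)–(vi) equal those of [2].

For arbitrary linear combinations of entries, dependence on n is unavoidable.

**Theorem B.** Let I be the ideal generated by the parameters in (i)–(vi) and their conjugates. Then $\|T_{kl}(x)\|\le28\kappa n$ for all x ∈ I. If $V_0=0$ and the involution is trivial, the bound is 8κn. Conversely, for every n ≥ 3 there are R, $\sigma\in O_{2n+1}(R)$ and x ∈ I with $\|T_{12}(x)\|\ge n/2$.

For $Sp_{2n}$ with n ≥ 4 this gives 192n in place of Trost's 320n. It holds for the whole level ideal and over every commutative ring.

**Theorem C.** For every N ≥ 3 there are a finite commutative ring S and $\sigma\in GL_N(S)$ such that $t_{12}(\sigma_{12})$ is not a product of fewer than 8 conjugates of $\sigma^{\pm1}$. Consequently, for each n ≥ 3, any bound in A(i) valid for all unitary groups is at least 8.

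I do not determine the optimal unitary constant within the remaining range, nor whether 8 is optimal for orthogonal groups.

The proofs use Preusser's column-stabilising elements [1, 2] and his simultaneous reduction [4]. There are two new ingredients. The first is a partition of unity whose error terms are all removed by one conjugation (Proposition 2). The second is a product of three conjugates that deletes arbitrarily many coordinates at once (Lemma 4).

## 2. Preliminaries

Write ${}^\rho\gamma=\rho\gamma\rho^{-1}$ and $[\rho,\gamma]={}^\rho\gamma\,\gamma^{-1}$. The following identities are checked by evaluating both sides on a vector.

- **(T1)** $\xi\mapsto T(u;\xi)$ is a homomorphism, and ${}^\rho T(u;v,a)=T(\rho u;\rho v,a)$ for ρ ∈ U.
- **(T2)** $T(ur;\xi)=T(u;\xi\circ\bar r)$.
- **(T3)** $T(u,v)=T(v,-u\bar\lambda)$ and $T(u,ur)=T(u;0,\pi(\lambda r))$.
- **(T4)** On the span of pairwise orthogonal isotropic vectors, the $T(u,v)$ commute and are biadditive in u and v.
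- **(T5)** If $u_1\perp u_2$ are isotropic and orthogonal to v, then
$$T(u_1+u_2;v,a)=T(u_1;v,a)\,T(u_2;v,a)\,T(u_1,u_2\bar\lambda a).$$

The last identity uses $b(v,v)+a=-\lambda\bar a$.

By (T1)–(T3), every $T(e_i;\xi)$ lies in E. Let $N_1$ be the group of all $T(e_1;\xi)$. Its commutators lie in $Z=\{T(e_1;0,\pi(x)):x\in R\}$. Every element of U that fixes $e_1$ centralises Z.

For a unit s, the element $T_{ij}(s)T_{ji}(-s^{-1})T_{ij}(s)$ is monomial, fixes $V_0$, and sends $e_j$ to $e_is$. Since n ≥ 3, these elements generate a group that is transitive on the unit multiples of basis vectors, and on the pairs $(e_iR,e_jR)$ with $i\ne\pm j$. Hence $\|T_k(\delta)\|=\|T(e_3;\delta)\|$ for all k. Also
$$|x|:=\sup_{r\in R}\|T(e_k,e_lxr)\|$$
is independent of $k\neq\pm l$. We have $|x+y|\le|x|+|y|$, $|xr|\le|x|$ and, by (T2) and (T3), $|\bar x|=|x|$. Replacing σ by an E-conjugate of $\sigma^{\pm1}$ changes neither ‖·‖ nor |·|.

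For γ ∈ U and ε ∈ E, write $\gamma\approx_k\varepsilon$ if $\|\gamma\varepsilon^{-1}\|\le k$. Such relations may be inverted and conjugated by elements of E. They may also be multiplied, in which case the indices add. In particular, for t ∈ E and ρ ∈ U,
$$\gamma\approx_k\varepsilon\ \Longrightarrow\ [t,\gamma]\approx_{2k}[t,\varepsilon],\qquad\qquad {}^\rho\varepsilon\approx_{2\|\rho\|}\varepsilon .$$

Call a pair of vectors *standard* if, up to unit factors, it is $(\varepsilon e_1,\varepsilon e_2)$ with ε ∈ E. Applying $T(e_k^\vee;w,a)$ to $(e_1,e_k)$ gives:

**(S)** Let $k\neq\pm1$, and let w be admissible and orthogonal to $e_1,e_k,e_{-k}$. Then $(e_1,\ e_k+w+e_{-k}s)$ is standard for some s ∈ R. If w is isotropic, one can take s = 0.

## 3. Short root elements

**Lemma 1.** Let ‖ρ‖ ≤ ℓ, $h=\rho e_1$ and $w=e_3h_{-1}-e_1\bar\lambda h_{-3}$.

(a) If $h_{-2}=0$, then $T(e_2,w)\approx_{4\ell}\zeta$ for some ζ ∈ Z, and $\|T(e_3,w)\|\le8\ell$.

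(b) For each η ∈ R there is $z\in e_2R+e_3R$ with $\|T(e_3,(-e_1\bar\lambda h_{-3}^2+z)\eta)\|\le8\ell$.

*Proof.* Let $c\in e_2R+e_3R$ be orthogonal to h. By (T3), $\nu=T(\rho^{-1}c,e_1)$ lies in $N_1$, and $T(c,h)={}^\rho\nu\approx_{2\ell}\nu$. The element $t=T(e_1,e_3)\in N_1$ fixes c and sends h to h + w. Hence
$$[t,T(c,h)]=T(c,h+w)\,T(c,h)^{-1}=T(c;w,b(w,h)).$$
Here $b(w,h)=\bar h_{-1}h_{-3}-\lambda\bar h_{-3}h_{-1}=\pi(\lambda s)$ with $s=-\bar h_{-3}h_{-1}$. So (T3) gives
$$T(c,w+cs)\approx_{4\ell}\zeta,\qquad \zeta=[t,\nu]\in Z.\tag{2}$$

(a) Take $c=e_2$. The element $T_{23}(\bar h_{-3})$ fixes $e_1,e_2$ and sends $w+e_2s$ to w. Conjugating (2) by it gives the first claim. Now take the commutator with $T_{32}(1)$. This turns ζ into 1 and $T(e_2,w)$ into $T(e_3,w)$.

(b) Take $c=(e_2\bar h_{-3}-e_3\bar h_{-2})\bar\eta$ and put $y=h_{-3}\eta$. The element $T_{32}(1)$ fixes $e_1$ and w, and sends c to $c'=c+e_3\bar y$. Its commutator with the left side of (2) therefore has length at most 8ℓ. By (T2)–(T4), this commutator is
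$$T(e_3\bar y,\ w+c's)\;T(c,\ e_3\bar ys)=T\big(e_3,\ (w+c's-c\bar\lambda\bar s)\,y\big).$$
This has the required form. ∎

**Proposition 2.** If (u, z) is a standard pair, then $|b(z,\sigma u)|\le\kappa$.

*Proof.* Put $g=\sigma e_1$ and $\varphi=b(g,\cdot)$. After conjugating σ, it suffices to show $|g_{-2}|\le\kappa$. Fix r ∈ R and put $x=g_{-2}r$.

*Orthogonal case* (Preusser's argument). Put
$$\tau=T(e_{-1},e_2\varphi(e_{-3})r)\;T(e_2,e_{-3}\varphi(e_{-1})r)\;T(e_{-3},e_{-1}\varphi(e_2)r).$$
Then τg = g. So $\rho=\tau\sigma^{-1}\tau^{-1}\sigma$, which has length at most 2, satisfies
$$\rho e_1=\tau e_1=e_1+e_2\varphi(e_{-3})r-e_{-3}x.$$
Since Z is trivial, Lemma 1(a) gives $\|T(e_2,e_1x)\|\le8$.

*General case.* For y ∈ R define
$$P(y)=\min_{z\in e_2R+e_3R}\|T(e_3,(e_1y+z)x)\|.$$
By (T4), $P(y+y')\le P(y)+P(y')$. The element $T_{21}(z_2)T_{31}(z_3)$ fixes $e_3$ and sends $e_1$ to $e_1+z$. Hence $\|T(e_3,e_1x)\|=P(1)$, and we must show P(1) ≤ κ. Consider the ideal
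$$\mathfrak a=\{\varphi(z):\ z\text{ admissible},\ z_1=z_{-2}=z_{-3}=0\}.$$

*Claim 1: P(y) ≤ 16 for all $y\in\mathfrak a$.*

Take z as in the definition of $\mathfrak a$ and put
$$u=\big(e_{-1}\varphi(e_2)-e_2\varphi(e_{-1})\big)\bar r,\qquad v=e_{-3}\varphi(z)-z\varphi(e_{-3}).$$
Then $u_{-1}=\lambda\bar x$ and $b(u,e_1)=x$. Choose a with $(v,a)\in L$. Since v is orthogonal to $e_{-1}$ and $e_2$, the element $\tau=T(u;v,a)$ lies in E by (T5) and (T2). Since φ(u) = φ(v) = 0, it fixes g. Thus $\rho=\tau\sigma^{-1}\tau^{-1}\sigma$ has length at most 2, and
$$h=\rho e_1=\tau e_1=e_1+vx+u\bar\lambda\big(ax-b(v,e_1)\big).$$
We read off
$$h_{-2}=0,\qquad h_{-3}=\varphi(z)x,\qquad h_{-1}\in xR+\bar xR.$$
By (T2) and (T3), $T(e_3,e_3\bar xs)=T(e_3,-e_3\bar\lambda\bar sx)$ for all s. So Lemma 1(a) gives $P(-\bar\lambda\varphi(z))\le16$, which proves the claim.

*Claim 2: if $(e_1,z)$ is standard, then $P(\varphi(z)^2s)\le8$ for all s ∈ R.*

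Choose ε ∈ E with $\varepsilon e_1R=zR$ and $\varepsilon e_3R=e_1R$. For $\rho=\varepsilon^{-1}\sigma^{-1}\varepsilon$, the entry $(\rho e_1)_{-3}=b(\sigma\varepsilon e_3,\varepsilon e_1)$ is a unit multiple of φ(z). Apply Lemma 1(b) with ℓ = 1 and with η a suitable unit multiple of sx.

*Conclusion.* The vector $\sigma e_{-1}$ is admissible and $\varphi(\sigma e_{-1})=1$. Hence $\varphi(w)\equiv1\bmod\mathfrak a$ for some $w\in e_1R+e_{-2}R+e_{-3}R$. All vectors in this submodule are isotropic and orthogonal to $e_1$.

If n ≥ 4, then $(e_1,e_4+w)$ is standard by (S), and $y=\varphi(e_4+w)\equiv1\bmod\mathfrak a$. Therefore
$$P(1)\le P(1-y^2)+P(y^2)\le16+8=24.$$

If n = 3, write $w=w'+e_{-2}s$ with $w'\in e_1R+e_{-3}R$. Claim 2 applies to $y_1=\varphi(e_2+w')$ and to $y_2=\varphi(e_{-2})$. Cubing the congruence $y_1+y_2s\equiv1\bmod\mathfrak a$ gives $1\in\mathfrak a+y_1^2R+y_2^2R$. Therefore P(1) ≤ 16 + 8 + 8 = 32. ∎

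**Corollary 3.** Let z be admissible. If $z\perp e_j$, then $|b(z,\sigma e_j)|\le3\kappa$. If $z_i=0$, then $|(\sigma z)_i|\le3\kappa$.

*Proof.* For the first claim we may assume j = 1. Put $w=z-e_2z_2-e_{-2}z_{-2}$. Then z is a linear combination of $e_2$, $e_{-2}$ and the vector $e_2+w+e_{-2}s$ from (S). Apply Proposition 2 three times. The second claim follows from the first applied to $\sigma^{-1}$, because $(\sigma z)_i=b(\sigma^{-1}e_i^\vee,z)$. ∎

**Proof of Theorem A(i)–(vi).** Proposition 2 gives (i), and Corollary 3 gives (iii) and (iv).

For (ii) we may assume i = −1. Then $\sigma_{-1,1}=b(e_2+e_1,\sigma e_1)-b(e_2,\sigma e_1)$, and Proposition 2 applies to both terms.

For (v), argue as in [2]: the (j, i) entry of ${}^{T_{ji}(1)}\sigma$ is
$$\sigma_{ii}-\sigma_{jj}+\sigma_{ji}-\sigma_{ij},\tag{3}$$
so three applications of (i) suffice. Two applications of (v) give (vi). ∎

## 4. Extra short root elements

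Let $A\subseteq\{1,\dots,n\}$ have even size. Split A into pairs {k, l}, and let p ∈ E be the product of the elements $T_{kl}(1)T_{lk}(-1)$. On each of the planes $\langle e_k,e_l\rangle$ and $\langle e_{-k},e_{-l}\rangle$, p has trace 1 and determinant 1. So $1-p+p^2=0$ on these planes. The other basis vectors and $V_0$ are fixed by p. Define
$$\Pi_A(\gamma)=\gamma\cdot({}^p\gamma)^{-1}\cdot{}^{p^2}\gamma .$$
Then $\gamma\approx_k\varepsilon$ implies $\Pi_A(\gamma)\approx_{3k}\Pi_A(\varepsilon)$.

**Lemma 4.** Suppose pu = u. Then $\Pi_A(T(u;v,a))=T(u;v',a')$, where v′ is v with the coordinates $v_{\pm k}$, k ∈ A, replaced by zero. Moreover
$$Q(v',a')=Q(v,a)\dotplus(0,\pi(x))\quad\text{for some }x\in\sum_{k\in A}v_{-k}R.$$

*Proof.* Write $v=v'+v_++v_-$ with $v_\pm=\sum_{k\in A}e_{\pm k}v_{\pm k}$. Then
$$(v,a)=\xi\dotplus(v_+,0)\dotplus(v_-,0),\qquad \xi=(v',\ a+f(v_+,v_-)),$$
and Q(ξ) = Q(v, a). The pair ξ is fixed by p and commutes with all pairs supported on ±A. So the parameter of $\Pi_A(T(u;v,a))$ is
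$$\xi\dotplus(v_+,0)\dotplus(v_--pv_-,0)\dotplus(p^2v_+-pv_+,0)\dotplus(p^2v_-,0).$$
We have $v_--pv_-=-p^2v_-$ and $p^2v_+-pv_+=-v_+$. The last four terms thus form a commutator, which equals $(0,\pi(f(v_+,p^2v_-)))$. ∎

We also need a consequence of (T5). For $\delta=(v,a)\in\Delta$ and y ∈ R,
$$[T_{32}(\bar y),T(e_2;\delta)]=T(e_3;\delta\circ y)\,T(e_3,e_2\bar\lambda ay).\tag{4}$$
The left side has length at most 2|y|. Hence
$$\|T(e_3;\delta\circ y)\|\le3|y|.\tag{5}$$

**Proposition 5.** Let $\delta=q(\sigma e_j)$ and r ∈ R.

(a) There is δ′ ∈ Δ with first component $(\sigma e_j)_0r$ and $\|T(e_3;\delta')\|\le m+9\kappa$. In the orthogonal case one can take δ′ = δ∘r.

(b) $\|T(e_3;\delta\circ r)\|\le m+12\kappa$.

*Proof.* Choose a monomial ε ∈ E as in §2 with $\varepsilon e_1=e_j$. Replace σ by $\varepsilon^{-1}\sigma\varepsilon$, keeping δ unchanged. Put $g=\sigma e_1$ and $\varphi=b(g,\cdot)$, so that δ = q(εg). Define
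$$J=\{b(z,g):\ z\text{ admissible},\ z\perp e_1\},\qquad\Lambda=\pi(J).$$
The ideal J contains $g_i$ for all i ≠ 0, 1. By Corollary 3, |y| ≤ 3κ for y ∈ J. Since $\pi(\bar x)=\pi(-\lambda x)$, we have $\Lambda=\pi(J+\bar J)$.

Below, ≡ denotes congruence modulo the central ∘-stable subgroup (0, Λ). Passing from f(g, g) to f(εg, εg) replaces some terms $\bar g_ig_{-i}$ by $\lambda g_i\bar g_{-i}$. Hence δ ≡ q(g).

From $b(\sigma e_1^\vee,g)=1$ we get $g_1R+J=R$. Write
$$r=\theta+y,\qquad\theta=g_1s,\qquad y\in J.$$
Following [2], put
$$u=\big(e_2\varphi(e_{-1})-e_{-1}\varphi(e_2)\big)\bar s,\qquad\gamma=T(u,g),\qquad\nu=T(\sigma^{-1}u,e_1)\in N_1.$$
Then $b(u,e_{-2})=\theta$ and $\gamma={}^\sigma\nu\approx_2\nu$.

**Step 1: making γ fix $e_3$.** We construct a relation
$$\gamma'=T(u;v,a)\approx_\ell\nu'\in N_1$$
with three properties:

- v is obtained from g by deleting $g_{-3}$ if n = 3, and by deleting $g_{\pm3},g_{\pm4}$ if n ≥ 4;
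- Q(v, a) ≡ δ;
- $\nu'e_3=e_3+e_1\beta$, where $3(2\ell+|\beta|)\le m$.

If n ≥ 4, apply $\Pi_{\{3,4\}}$ to γ and ν. Lemma 4 gives the three properties, with ℓ = 6 and β = 0.

If n = 3, take $\gamma'=\gamma\,T(u,-e_{-3}g_{-3})$ and ν′ = ν. By (1), Q(v, a) = q(g). By (T4) and A(i), the new factor has length at most 2κ, so we can take ℓ = 2 + 2κ. Finally $\beta=b(u,\sigma e_3)\in\sigma_{13}R+\sigma_{-2,3}R$, so |β| ≤ 2κ.

In both cases $a\in J+\bar J$, because f(v, v) and f(g, g) lie in J.

**Step 2: a transvection based at $e_3$.** Let $t=T(e_3,e_{-2})$. We have $\gamma'e_3=e_3$ and $\gamma'e_{-2}=e_{-2}+d$, where
$$d=v\theta+u\eta,\qquad\eta=\bar\lambda(a\theta-\bar v_2).$$
Hence $[\gamma',t]=T(e_3;d,b(d,e_{-2}))$. Moreover
$$b(d,e_{-2})=\bar\theta\bar v_2+\bar\eta\theta=a\theta\bar\theta+\pi(\bar\theta\bar v_2-a\theta\bar\theta).$$
The last term lies in Λ, so
$$(d,b(d,e_{-2}))\equiv(v,a)\circ\theta\dotplus(u\eta,0).\tag{6}$$

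Write $\nu'e_{-2}=e_{-2}+e_1\alpha$. By (T4),
$$[\nu',t]=T(e_1\beta,\ e_{-2}+e_1\alpha)\;T(e_3,e_1\alpha).$$
The first factor is conjugate to $T(e_1\beta,e_{-2})$ by $T_{1,-2}(\alpha)$, so it has length at most |β|. Since $[\gamma',t]\approx_{2\ell}[\nu',t]$, the element
$$M=[\gamma',t]\;T(e_3,-e_1\alpha)=T(e_3;\xi),\qquad \xi=(d,b(d,e_{-2}))\dotplus(-e_1\alpha,0),$$
has length at most 2ℓ + |β|.

All coordinates of v and u with negative index lie in $J+\bar J$, and $q(u)=q(e_1)=(0,0)$. So (1) and (6) give Q(ξ) ≡ δ∘θ.

**Step 3: deleting the hyperbolic coordinates.** Let $A=\{1,\dots,n\}\setminus\{3\}$ if n is odd, and $A=\{1,\dots,n\}\setminus\{3,4\}$ if n is even. We have $d_{-3}=0$, and also $d_{\pm4}=0$ if n ≥ 4. By Lemma 4, $\Pi_A(M)=T(e_3;\xi')$, where ξ′ has vector part $g_0\theta+e_3v_3\theta$ and Q(ξ′) ≡ δ∘θ.

Thus $\xi'=Q(\xi')\dotplus(e_3v_3\theta,0)$. Since $v_3\in J$, (T3) gives
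$$\Pi_A(M)=T(e_3;\delta_1),\qquad\delta_1\equiv\delta\circ\theta,\qquad\|T(e_3;\delta_1)\|\le3(2\ell+|\beta|)\le m.$$

**Step 4: adding y.** Let $a_0$ be the second component of δ. The defining condition on Δ gives
$$\delta\circ(\theta+y)=\delta\circ\theta\dotplus\delta\circ y\dotplus(0,\pi(a_0\bar y\theta)).$$
So $\delta'=\delta_1\dotplus\delta\circ y$ satisfies δ′ ≡ δ∘r. By (5), $\|T(e_3;\delta')\|\le m+9\kappa$. In the orthogonal case Λ = 0. This proves (a).

For (b), let C be the commutator in (4), so that ‖C‖ ≤ 6κ. By (4) and (T3), there are x, x′ ∈ J with
$$T(e_3;\delta\circ r)=T(e_3;\delta_1)\cdot C\cdot T(e_3,e_2x'+e_3x).$$
The last factor equals $T(e_3,e_2(x'-x))\cdot{}^{T_{32}(1)}T(e_3,e_2x)$, so it has length at most 6κ. The total is at most m + 12κ. ∎

**Proof of Theorem A(vii) and (viii).** Proposition 5 gives (vii).

For (viii), choose a with (v, a) ∈ Δ. Put $\varepsilon=T(e_j^\vee;v,a)$ and $\sigma'=\varepsilon^{-1}\sigma\varepsilon$. Then $\varepsilon e_j=e_j+w$, where $w=v+e_{-j}s$ for some s ∈ R. Also $(\varepsilon^{-1}z)_0=z_0-vz_j$ for all z ∈ V. Therefore
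$$(\sigma v)_0-v\sigma_{jj}=(\sigma'e_j)_0-(\sigma e_j)_0-(\sigma e_{-j})_0\,s+v\,(\sigma w)_j.$$
By Proposition 5(a), each of the first three summands is the first component of some δ ∈ Δ with $\|T(e_3;\delta)\|\le m+9\kappa$. By (5) and Corollary 3, the same holds for the fourth summand with bound 9κ. The product of the four transvections has length at most 3m + 36κ. ∎

## 5. The whole ideal, and lower bounds

Both lower bounds use the ring
$$S=\mathbb F_2[x_{ab}]/\mathfrak m^2,$$
where $X=(x_{ab})$ is a square matrix of indeterminates and $\mathfrak m$ is the ideal they generate. Suppose σ = 1 + Y, where Y has entries in $\mathfrak m$. Then $\sigma^{-1}=\sigma$, and every product of k conjugates of σ has the form
$$1+\sum_{s=1}^kg_sYg_s^{-1},\tag{7}$$
where the $g_s$ are invertible matrices over $\mathbb F_2$.

**Proof of Theorem B.** Write $I=I_0+\bar I_0$, where $I_0$ is generated by the parameters in (i)–(vi). Order the indices as 1, …, n, −1, …, −n. The 2n − 1 differences of consecutive diagonal entries generate all such differences. By (3), every element of $I_0$ is therefore a sum of:

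- 2n − 1 multiples of entries of the form (3);
- 2n elements $b(z,\sigma e_j)$, one for each j, with z admissible and $z\perp e_j$;
- 2n elements $(\sigma v)_i$, one for each i, with $v\in V_0$ admissible.

By Proposition 2 and Corollary 3, |x| ≤ (2 + 6 + 6)κn on $I_0$. Hence |x| ≤ 28κn on I. If $V_0=0$ and the involution is trivial, the third group of terms is absent and $I=I_0$, which gives 8κn.

For the lower bound, let X have size n. Let $\sigma\in O_{2n+1}(S)$ act as 1 + X on $e_1,\dots,e_n$, as $1-X^t$ on $e_{-1},\dots,e_{-n}$, and trivially on $e_0$. The (1, 2) entry of each summand in (7) is a linear form in the $x_{ab}$ whose coefficient matrix has rank at most 2. The element
$$x=x_{12}+x_{23}+\dots+x_{n1}\in I$$
has a coefficient matrix of rank n. So (7) can equal $T_{12}(x)$ only if 2k ≥ n. ∎

**Proof of Theorem C.** Let X have size N and put σ = 1 + X. Suppose that $t_{12}(x_{12})$ is a product of k ≤ 7 conjugates of $\sigma^{\pm1}$. Let $e^{ij}$ denote the matrix units. By (7),
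$$\sum_{s=1}^kg_sYg_s^{-1}=e^{11}\,Y\,e^{22}\qquad\text{for all }Y\in M_N(\mathbb F_2).$$
Taking Y = 1 shows that k is even. Equal terms cancel in pairs, so we may assume that the $g_s$ are distinct.

The map $A\otimes B\mapsto(Y\mapsto AYB)$ is injective on $M_N(\mathbb F_2)\otimes M_N(\mathbb F_2)$. Hence
$$\sum_{s=0}^kA_s\otimes B_s=0,\tag{8}$$
where $A_0=e^{11}$, $B_0=e^{22}$, and $A_s=g_s$, $B_s=g_s^{-1}$ for s ≥ 1.

Let ψ and χ range over the linear forms on $M_N(\mathbb F_2)$. By (8), the subspaces $\{(\psi(A_s))_s\}$ and $\{(\chi(B_s))_s\}$ of $\mathbb F_2^{k+1}$ are orthogonal. Therefore
$$\dim\langle A_s\rangle+\dim\langle B_s\rangle\le k+1.$$
From now on we use only that $A_0,B_0$ have rank one and that the other $A_s$ are distinct with inverses $B_s$. These facts are symmetric in A and B, so we may assume $\dim\langle A_s\rangle\le k/2$.

The $A_s$ are k + 1 distinct nonzero vectors, so $k+1\le2^{k/2}-1$. This forces k = 6, and the $A_s$ are all the nonzero vectors of a three-dimensional space. With $a=A_0$, they are
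$$a,\quad g,\quad g+a,\quad h,\quad h+a,\quad g+h,\quad g+h+a,$$
and all except a are invertible.

Apply to the first factor of (8) a linear form ψ with ψ(a) = 0 and ψ(g) = ψ(h) = 1. This gives $g^{-1}+(g+a)^{-1}=h^{-1}+(h+a)^{-1}$, that is,
$$g^{-1}a(g+a)^{-1}=h^{-1}a(h+a)^{-1}.$$
Let u be the unique nonzero vector in the image of a. Comparing the images of the two sides gives $g^{-1}u=h^{-1}u$. Then g + h annihilates this nonzero vector, although g + h is invertible. This contradiction proves the first assertion.

For the second assertion, let N = 2n + 1 and let R = S×S with the exchange involution. Take λ = 1, $V_0=e_0R$, μ = 1 and Δ maximal. Then U is the full isometry group of b, and projection to the first factor identifies it with $GL_N(S)$. For r = (1, 0), the element $T_{12}(\sigma_{12}r)$ corresponds to $t_{12}(x_{12})$. Its length is therefore at least 8. ∎
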